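\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\De}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\ka}{{\kappa}}
\newcommand{\om}{{\omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\intt}{{\rm int\,}}
\newcommand{\Starr}{{\rm Star}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Probes and the star Ewald condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of McDuff's theorem that a monotone polytope is star Ewald exactly when probes displace all of its interior points other than the origin. We express displaceability by a probe as one system of inequalities, and read off the star Ewald condition for a face from these inequalities at a single extremal point. Smoothness plays no role, so the theorem holds for all reflexive polytopes. We also verify the condition in dimensions at most three without examining individual polytopes. This recovers McDuff's result that the special fiber of a monotone toric manifold of dimension at most six is a stem.
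\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed symplectic toric manifold of dimension $2n$, with moment map $\Phi:M\to\R^n$ and moment polytope $\De=\Phi(M)$. Over each $u\in\intt\De$ lies a Lagrangian torus $L_u=\Phi^{-1}(u)$. One would like to know which of these tori are {\it displaceable}, that is, can be moved off themselves by a Hamiltonian isotopy.

The example to keep in mind is the sphere, with $\De=[-1,1]$. If $u\ne0$, the circle $L_u$ bounds a disc with less than half the total area and so is displaceable, while the equator $L_0$ is not. McDuff's {\it probes} \cite{M} carry this observation to higher dimensions. A probe is a segment in $\De$ whose inverse image is the product of a disc with a torus, and the fibers over its first half are displaced by moving a circle in the disc.

Suppose that $M$ is {\it monotone}, meaning that $[\om]$ is a positive multiple of $c_1(M)$. After rescaling and translating, all facets of $\De$ are then at affine distance $1$ from the origin. Entov and Polterovich \cite{EP} proved that the {\it special fiber} $L_0$ is not displaceable. They asked whether it is a {\it stem}, which means that every other fiber of $\Phi$ is displaceable. McDuff gave the following answer in low dimensions.

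\begin{thm}[{\cite[Theorem~1.1]{M}}]\label{thm:stem}
In a monotone symplectic toric manifold of real dimension at most $6$, the special fiber is a stem.
\end{thm}

Behind this lies her main theorem, which says in every dimension when probes suffice. It involves the {\it star Ewald condition} (Definition~\ref{def:star}), a strengthening of the property conjectured by Ewald \cite{Ew} for the lattice points of $\De\cap(-\De)$.

\begin{thm}\label{thm:main}
Let $\De$ be a rational polytope with $0\in\intt\De$ whose facets are all at affine distance $1$ from $0$. Then probes displace all points of $\intt\De\less\{0\}$ if and only if $\De$ is star Ewald.
\end{thm}

For monotone polytopes, that is, when $\De$ is also smooth, this is \cite[Theorem~1.2]{M}. The condition has since been established for deeply monotone polytopes by Crespo, Pelayo and Santos \cite{CPS}, and for the duals of unimodular smooth Fano polytopes by Tu \cite{Tu1}. A computer search by Paffenholz, reported in \cite{M,M2}, shows that it holds for all monotone polytopes with $n\le5$ and can fail when $n=6$. The equivalence itself is quoted from \cite{M} in \cite{CPS,Tu2}, and we know of no other proof of it.

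Our purpose is to give short proofs of both theorems. No result of \cite{M} is assumed. The proof of Theorem~\ref{thm:main} consists of Lemmas~\ref{le:ineq} and~\ref{le:max} together with \S\ref{ss:star}.

\medskip
\noindent{\bf Relation to earlier work.}
The harder half of Theorem~\ref{thm:main} is to show that a face $f$ is star Ewald when the points in the cone over $f$ are displaceable. We keep McDuff's plan, which is to find a point of this cone, close to $0$, that no probe parallel to $f$ can displace. She obtains it by applying the iterated maximin construction of Fukaya, Oh, Ohta and Ono \cite[\S9]{FOOO} to slices of $\De$. This requires the structure of the nested polytopes in that construction, a spanning property of their normals, and an extension to ghost facets. She then compares probes in $\De$ with probes in the slices, shows that the resulting point lies in the cone, and treats facets by a separate limiting argument.

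Here we take a small copy $tf$ of the face itself, and choose a point of it at which the sorted list of distances to the facets is lexicographically greatest. This ordering is the one that Schmeidler \cite{S} used to define the nucleolus of a game. The point exists by compactness, and a small step along a displacing probe would increase the list. None of the steps just listed is then needed. The inequalities of Lemma~\ref{le:ineq} also reduce the study of probe directions near $0$, carried out in \cite[Lemma~3.4]{M}, to one line.

In dimension three we follow \cite[\S4.2]{M} in using edge directions and in singling out facets that are unimodular triangles; edge directions are used similarly in \cite{CPS,Tu2}. McDuff determines the polytopes that have such a facet and inspects their faces. We replace this by a congruence modulo $3$ for the facet normals.

\section{Displacement by probes}

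\subsection{Basic notions}

A {\it rational polytope} is a bounded $n$-dimensional set
$$
\De=\{x\in\R^n:\ell_i(x)\ge0,\ 1\le i\le N\},\qquad \ell_i(x)=\ka_i-\ip{\eta_i}{x},
$$
where the outward normals $\eta_i\in\Z^n$ are primitive and the sets $F_i=\De\cap\{\ell_i=0\}$ are the distinct facets. The number $\ell_i(x)$ is the {\it affine distance} from $x$ to $F_i$. Faces are always nonempty and proper. For a face $f$ we put $I(f)=\{i:f\subset F_i\}$, so that $f=\bigcap_{i\in I(f)}F_i$. Its relative interior $\intt f$ consists of the points of $\De$ at which $\ell_i$ vanishes precisely for $i\in I(f)$. The polytope is {\it smooth} if the normals of the facets through each vertex form a basis of $\Z^n$.

\begin{defn}[\cite{M}]
Let $w\in\intt F_j$, and let $\la\in\Z^n$ satisfy $\ip{\eta_j}{\la}=-1$. The {\bf probe} from $w$ in direction $\la$ is the segment formed by $w$ and those points $w+s\la$, $s>0$, that lie in $\intt\De$. It {\bf displaces} the points of $\intt\De$ that lie strictly less than halfway along it.
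\end{defn}

\begin{lemma}\label{le:ineq}
Let $u\in\intt\De$, and let $\la\in\Z^n$ satisfy $\ip{\eta_j}{\la}=-1$. Then $u$ is displaced by a probe from $F_j$ in direction $\la$ if and only if
\begin{equation}\label{eq:ineq}
\ell_j(u)\,|\ip{\eta_i}{\la}|<\ell_i(u)\quad\text{for all } i\ne j.
\end{equation}
In that case
\begin{equation}\label{eq:par}
\ip{\eta_i}{\la}=0\quad\text{whenever } i\ne j \text{ and } \ell_i(u)\le\ell_j(u).
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\ell_j(u)$. The probe has to start at $u-c\la$. This point is in $\intt F_j$ exactly when $\ell_i(u-c\la)>0$ for all $i\ne j$. The point $u$ is then less than halfway along exactly when $u+c\la\in\intt\De$, that is, when $\ell_i(u+c\la)>0$ for all $i\ne j$. Since $\ell_i(u\pm c\la)=\ell_i(u)\mp c\ip{\eta_i}{\la}$, these conditions together are \eqref{eq:ineq}. They imply \eqref{eq:par} because $\ip{\eta_i}{\la}$ is an integer.
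\end{proof}

The next lemma connects probes with symplectic geometry, and is needed only for Theorem~\ref{thm:stem}. Its statement about probes, and the idea of the proof, are those of \cite[Lemma~2.4]{M}.

We use the standard charts given by Delzant's classification \cite{D}. The moment polytope is smooth. If $F_1,\dots,F_n$ are the facets through a vertex, then the part of $M$ lying over the complement of the other facets is symplectomorphic to an open subset of $\C^n$ that is invariant under rotation of each coordinate. In this chart $\ell_i\circ\Phi=|z_i|^2=:x_i$ and $\om=\sum dx_i\wedge d\theta_i$, where $2\pi\theta_i=\arg z_i$.

\begin{lemma}\label{le:probe}
Let $\De$ be the moment polytope of $M$. If $u$ is displaced by a probe, or if $u\in\partial\De$, then $\Phi^{-1}(u)$ is displaceable.
\end{lemma}

\begin{proof}
Suppose that the probe starts on $F_1$, and take the chart at a vertex of $F_1$. In the coordinates $x_i$ its direction is $(1,m_2,\dots,m_n)$ with $m_i\in\Z$. On the set where $z_2\cdots z_n\ne0$, put
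$$
z=z_1\prod_{i\ge2}(z_i/|z_i|)^{m_i},\qquad p_i=x_i-m_ix_1\quad(i\ge2).
$$
Then $(z,p,\theta_2,\dots,\theta_n)$ identifies this set symplectically with an open subset of $\C\times T^*T^{n-1}$. The inverse image of the probe is $\{p=p^0,\ |z|^2<a\}$ for some $p^0$ and $a$, and $L_u=\{p=p^0,\ |z|^2=c\}$ with $2c<a$. The circle $|z|^2=c$ encloses less than half the area of the disc $|z|^2<a$, so it is displaced by a Hamiltonian $h_s(z)$ with compact support in this disc. Let $\beta(p)$ be a bump function equal to $1$ near $p^0$. If its support is small, $\beta(p)h_s(z)$ extends by zero to $M$. Its flow preserves $p$, and on $\{p=p^0\}$ it moves $z$ by the flow of $h_s$. Hence it displaces $L_u$.

If $u\in\partial\De$, take the chart at a vertex of the smallest face containing $u$. The fiber is a compact subset of some hyperplane $\{z_i=0\}$. A small translation of $z_i$, with its Hamiltonian cut off inside the chart, displaces it.
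\end{proof}

\subsection{Maximin points}

For $x\in\R^n$, let $\sigma(x)\in\R^N$ be the list of the numbers $\ell_1(x),\dots,\ell_N(x)$, rearranged in nondecreasing order. A {\it maximin point} of a nonempty compact set $K\subset\De$ is a point of $K$ at which $\sigma$ is lexicographically greatest. One exists because $\sigma$ is continuous: maximize the first entry over $K$, then the second entry over the compact set of maximizers, and so on.

The following lemma does the work of \cite[Lemma~2.7]{M}, whose proof also begins with a form of \eqref{eq:par}.

\begin{lemma}\label{le:max}
If a maximin point $u$ of $K$ is displaced by a probe in direction $\la$, then $u+\eps\la\notin K$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
Suppose that the probe starts on $F_j$. Put $c=\ell_j(u)$, and let $m$ be the number of indices $i\ne j$ with $\ell_i(u)\le c$. By \eqref{eq:par}, these $m$ functions take the same values at $u+\eps\la$ as at $u$. For small $\eps>0$ all the others, including $\ell_j$, exceed $c$ at $u+\eps\la$. Thus the first $m$ entries of $\sigma$ are unchanged, while the next one rises from $c$ to a larger value. By the maximality of $u$, the point $u+\eps\la$ is not in $K$.
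\end{proof}

\section{Monotone polytopes}

From now on we assume that $\ka_i=1$ for all $i$. If $\De$ is also smooth, it is called {\it monotone}. These are the moment polytopes, suitably translated, of the toric manifolds with $[\om]=c_1(M)$; see \cite[Proposition~1.8]{EP}.

At a vertex $v$ of a monotone polytope, number the facets through $v$ as $F_1,\dots,F_n$. The primitive vectors $e_1,\dots,e_n$ along the edges from $v$ can then be numbered so that
\begin{equation}\label{eq:vertex}
\ip{\eta_i}{e_k}=-\delta_{ik}\quad(1\le i,k\le n),\qquad v+e_1+\dots+e_n=0.
\end{equation}
The first identity expresses smoothness. The second holds because its left side pairs with $\eta_i$ to give $\ka_i-1$. In particular the vertices are integral. The second identity is the vertex-Fano condition used to define monotone polytopes in \cite{M}, and the same calculation shows that it forces $\ka_i=1$. We shall not need smoothness again until \S\ref{s:low}.

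\subsection{Probes and the star Ewald condition}\label{ss:star}

The set of {\it symmetric points} of $\De$ is
$$
\Ss=\Z^n\cap\De\cap(-\De)=\{\la\in\Z^n:|\ip{\eta_i}{\la}|\le1\text{ for all }i\}.
$$
Let $\Starr(f)$ be the union of the facets that contain the face $f$, and let $\Starr^*(f)$ be the set of points lying on exactly one of them.

\begin{defn}[{\cite[Definition~3.5]{M}}]\label{def:star}
A face $f$ is {\bf star Ewald} if some $\mu\in\Ss$ satisfies $\mu\in\Starr^*(f)$ and $-\mu\notin\Starr(f)$. The polytope is star Ewald if all its faces are.
\end{defn}

For $\mu\in\Ss$, the number $\ip{\eta_i}{\mu}$ is $1$ if $\mu\in F_i$, is $-1$ if $-\mu\in F_i$, and is $0$ otherwise. Setting $\la=-\mu$, we see (as in \cite{Tu1}) that $f$ is star Ewald if and only if there are $\la\in\Ss$ and $j\in I(f)$ with
\begin{equation}\label{eq:star}
\ip{\eta_j}{\la}=-1,\qquad \ip{\eta_i}{\la}=0\quad\text{for all } i\in I(f)\less\{j\}.
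\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since all $\ka_i=1$, we have
\begin{equation}\label{eq:scale}
\ell_i(ty)=1-t+t\,\ell_i(y).
\end{equation}

Suppose that $\De$ is star Ewald, and let $u\in\intt\De\less\{0\}$. Then $u=ty$, where $0<t<1$ and $y\in\intt f$ for some face $f$. Choose $\la$ and $j$ as in \eqref{eq:star}, and let $i\ne j$. If $i\in I(f)$, the left side of \eqref{eq:ineq} is zero. If $i\notin I(f)$, it is at most $\ell_j(u)=1-t<\ell_i(u)$. So $u$ is displaced by a probe.

Conversely, suppose that probes displace all points of $\intt\De\less\{0\}$, and let $f$ be a face. Fix $t\in(0,1)$ so small that $\frac23\le\ell_i\le\frac43$ on $t\De$ for all $i$. By \eqref{eq:scale},
$$
tf=\{x:\ \ell_i(x)\ge1-t\text{ for all $i$, with equality for } i\in I(f)\}.
$$
Let $u$ be a maximin point of $tf$. It lies in $\intt\De\less\{0\}$, so it is displaced by a probe, say from $F_j$ in direction $\la$. We check that $\la$ and $j$ are as in \eqref{eq:star}.

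First, $\ip{\eta_j}{\la}=-1$, and \eqref{eq:ineq} gives $|\ip{\eta_i}{\la}|<\ell_i(u)/\ell_j(u)\le2$ for $i\ne j$. Hence $\la\in\Ss$. Next, since $\ell_j(u)\ge1-t$, it follows from \eqref{eq:par} that $\ip{\eta_i}{\la}=0$ for every $i\ne j$ with $\ell_i(u)=1-t$. This includes every $i\in I(f)\less\{j\}$. Finally, $j\in I(f)$. Indeed, as we move from $u$ in direction $\la$, the functions $\ell_i$ just mentioned stay constant and $\ell_j$ increases. So if $j\notin I(f)$, then $u+\eps\la\in tf$ for all small $\eps>0$, contrary to Lemma~\ref{le:max}.
\end{proof}

\begin{rmk}\rm
The argument treats each face separately. It shows that three statements are equivalent: $f$ is star Ewald; probes displace all points $sy$ with $0<s<1$ and $y\in\intt f$; a probe displaces the one point $u$ chosen above. Here one uses that $u\in t\,\intt f$, which holds because these are the points of $tf$ at which $\sigma$ has the fewest entries equal to its minimum $1-t$.
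\end{rmk}

\section{Low dimensional cases}\label{s:low}

In this section $\De$ is monotone. We prove the following result of \cite{M}, and then deduce Theorem~\ref{thm:stem}.

\begin{prop}\label{prop:3}
Monotone polytopes of dimension $n\le3$ are star Ewald.
\end{prop}

Call an edge {\it good} if its primitive direction vector is in $\Ss$. Say that an edge {\it leaves} a face $f$ if it has an endpoint $v\in f$ but is not contained in $f$. In the notation of \eqref{eq:vertex}, its direction is then $e_j$ for some $j\in I(f)$, and $\la=e_j$ satisfies the equations \eqref{eq:star}. Therefore:
\begin{quote}
$(*)$\quad {\it If a good edge leaves $f$, then $f$ is star Ewald.}
\end{quote}
When $n=3$, a facet is called {\it small} if it is a triangle whose only lattice points are its vertices.

\begin{lemma}\label{le:good}
If $n\le2$, every edge is good. If $n=3$, every edge that leaves no small facet is good.
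\end{lemma}

\begin{proof}
Let the edge start at $v$ in direction $e_1$. It suffices to show that $\De$ contains $-e_1=v+e_2+\dots+e_n$, since the same argument at the other endpoint gives $e_1\in\De$. For $n\le2$ this holds because the vertices are integral.

For $n=3$, write the points of $F_1$ as $v+xe_2+ye_3$. In the coordinates $(x,y)$, the facet $F_1$ is a smooth lattice polygon in the first quadrant, with edges from the origin to vertices $(m,0)$ and $(0,m')$. Suppose that $(1,1)\notin F_1$. By smoothness, the other edge at $(m,0)$ contains a lattice point $(k,1)$. Since $(0,1)\in F_1$, convexity forces $k=0$. So $F_1$ is a triangle and $m'=1$. By symmetry $m=1$. Thus the edge leaves the small facet $F_1$, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{le:small}
Let $n=3$, and let $F$ be a small facet. Then:
\begin{itemize}
\item[(i)] the three edges that leave $F$ are pairwise disjoint;
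\item[(ii)] the vertices of $F$ lie in $\Ss$ and form a basis of $\Z^3$;
\item[(iii)] no other facet is small.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be the vertices of $F$, and let $d_i$ be the primitive vector along the edge leaving $F$ at $v_i$. The edge vectors at $v_1$ are $v_2-v_1$, $v_3-v_1$ and $d_1$. They form a basis of $\Z^3$, and by \eqref{eq:vertex} their sum is $-v_1$. Hence $d_1=v_1-v_2-v_3$, and $v_1,v_2,v_3$ is also a basis. We take it to be the standard one. The edge from $v_1$ then consists of points $(1+s,-s,-s)$ with $s\ge0$, and similarly for $v_2$ and $v_3$. Only the $i$th coordinate is positive on the $i$th edge, which proves (i).

The edge from $v_i$ contains the lattice point $q_i=v_i+d_i$. Let $G$ be any facet, with normal $\eta=(a_1,a_2,a_3)$. The three integers
$$
\ip{\eta}{q_i}=3a_i-(a_1+a_2+a_3)
$$
are at most $1$, have sum zero, and are congruent modulo $3$. So, up to order, they are $0,0,0$ or $1,1,-2$. In the first case $\eta=\pm(1,1,1)$. In the second, $a_1=a_2=a_3+1$ and $q_1,q_2\in G$. The edge from $v_1$ then either lies in $G$ or ends at $q_1$ and leaves $G$ there. By \eqref{eq:vertex}, the number $\ip{\eta}{d_1}=1-a_1$ is accordingly $0$ or $1$. Thus, up to the order of its entries, every normal is one of
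\begin{equation}\label{eq:list}
(1,1,1),\qquad(-1,-1,-1),\qquad(1,1,0),\qquad(0,0,-1).
\end{equation}
All entries are $0$ or $\pm1$, which proves (ii).

The first vector in \eqref{eq:list} is the normal of $F$. The points $d_1=(1,-1,-1)$ and $d_2=(-1,1,-1)$ pair to at most $1$ with every permutation of these four vectors. So they lie in $\De$, and a facet with the second normal contains them. A facet with the third or fourth normal contains $q_1$ and $q_2$. Since neither $d_1-d_2=(2,-2,0)$ nor $q_1-q_2=(3,-3,0)$ is primitive, none of these facets is small. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:3}]
A face of codimension $k$ is left by $k$ edges at each of its vertices. So if all edges are good, we are done by $(*)$. Otherwise, by Lemma~\ref{le:good}, $n=3$ and there is a small facet. By Lemma~\ref{le:good} and parts (i) and (iii) of Lemma~\ref{le:small}, at most one edge at each vertex fails to be good. Hence $(*)$ applies to all faces of codimension at least $2$. For a facet $F_j$, condition \eqref{eq:star} asks only that $\ip{\eta_j}{\cdot}$ not vanish identically on $\Ss=-\Ss$, and this follows from part (ii).
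\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stem}]
Rescale $\om$ and translate $\Phi$ so that $\De$ is monotone. By Proposition~\ref{prop:3} and Theorem~\ref{thm:main}, probes displace all points of $\intt\De\less\{0\}$. By Lemma~\ref{le:probe}, every fiber other than $L_0$ is displaceable.
\end{proof}

\begin{thebibliography}{FOOO}

\bibitem[CPS]{CPS} L. Crespo, \'A. Pelayo and F. Santos, Ewald's Conjecture and integer points in algebraic and symplectic toric geometry, arXiv:2310.10366.

\bibitem[D]{D} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, {\it Bull. Soc. Math. France} {\bf 116} (1988), 315--339.

\bibitem[EP]{EP} M. Entov and L. Polterovich, Rigid subsets of symplectic manifolds, {\it Compos. Math.} {\bf 145} (2009), 773--826.

\bibitem[Ew]{Ew} G. Ewald, On the classification of toric Fano varieties, {\it Discrete Comput. Geom.} {\bf 3} (1988), 49--54.

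\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Lagrangian Floer theory on compact toric manifolds I, {\it Duke Math. J.} {\bf 151} (2010), 23--174.

\bibitem[M]{M} D. McDuff, Displacing Lagrangian toric fibers via probes, in {\it Low-dimensional and symplectic topology}, Proc. Sympos. Pure Math. {\bf 82}, Amer. Math. Soc. (2011), 131--160; arXiv:0904.1686.

\bibitem[M2]{M2} D. McDuff, The topology of toric symplectic manifolds, {\it Geom. Topol.} {\bf 15} (2011), 145--190; arXiv:1004.3227.

\bibitem[S]{S} D. Schmeidler, The nucleolus of a characteristic function game, {\it SIAM J. Appl. Math.} {\bf 17} (1969), 1163--1170.

\bibitem[Tu1]{Tu1} B. Tu, Unimodular smooth Fano polytopes and their relation with Ewald conditions, arXiv:2409.14678.

\bibitem[Tu2]{Tu2} B. Tu, Unimodular defect and antipodal lattice points of smooth reflexive polytopes, arXiv:2610.26125.

\end{thebibliography}

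\end{document}
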